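\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\lf}{{\mathfrak l}}
\newcommand{\qq}{{\mathfrak q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{notationassumption}[theorem]{Notation and Assumptions}

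\begin{document}
\title{Diophantine Stability and Undecidability in Noncommutative $p$-adic Analytic Extensions of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge5$, and let $L$ be a finitely ramified $p$-adic analytic extension of $\Q$ which is pro-$p$ over an abelian number field. We construct an abelian variety $A$ over $\Q$ such that $A(\Q)$ is infinite and $A(L)$ is finitely generated. No condition is placed on the Lie algebra of the Galois group. We then show that Hilbert's Tenth Problem is undecidable over rings of $\mathcal S$-integers in the Kummer towers $\Q(\mu_{p^\infty},a_1^{1/p^\infty},\dots,a_d^{1/p^\infty})$ and in all their subfields. The proof uses neither real embeddings nor a non-splitting prime.
\end{abstract}
\maketitle

\section{\bf Introduction}
Hilbert's Tenth Problem (HTP) over a ring $R$ asks for a procedure recognizing the polynomials with integer coefficients that have a zero in $R$. By the theorem of Davis, Putnam, Robinson and Matiyasevich there is none for $R=\Z$. The same is now known for the ring of integers of every number field, by Koymans and Pagano \cite{KP} and by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}. After the announcement \cite{OAI} of a negative answer over $\Q$, Bhargava and Burungale gave Diophantine definitions of $\Z$ in $\Q$ and in totally real number fields, and reduced the case of an arbitrary number field to a height bound \cite{BB1,BB2}.

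Far less is known in infinite algebraic extensions. In \cite{Sh1}, the starting point of this paper, Shlapentokh used norm equations to define $\Z$ over rings of $\mathcal S$-integers in certain quadratic extensions of totally real fields of infinite degree. These include the cyclotomic towers with finitely many ramified primes. She later replaced norm equations by elliptic curves \cite{Sh2}, and since then the subject has centered on the following notion.

\begin{definition}
Let $L$ be an algebraic extension of $\Q$. An abelian variety $A$ over $\Q$ is \emph{stable in $L$} if $A(\Q)$ is infinite and $A(L)$ is finitely generated.
\end{definition}

Mazur, Rubin and Shlapentokh \cite{MRS1} proved a general statement that contains the following one.

\begin{theorem}
Suppose that $L$ is totally real, or is a quadratic extension of a totally real field. If some abelian variety is stable in $L$, then $\Z$ is Diophantine over $O_L$.
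\end{theorem}

Two things limit this line of work. The first is the supply of stable abelian varieties. For naturally occurring towers they come from commutative Iwasawa theory, for instance from the theorems of Kato and Rohrlich. In noncommutative towers ranks are often forced to be unbounded \cite{CFKS,DT}, and we know of no earlier general construction of a stable abelian variety. The second is the need for real embeddings, which provide the bounds on the variables. Without them, \emph{first-order} undecidability is known in great generality \cite{MRS2}, but its proof uses a universal quantifier.

The simplest fields exhibiting both difficulties are the Kummer towers, such as $\Q(\mu_{p^\infty},2^{1/p^\infty})$. This field has infinite degree over its maximal totally real subfield, and every unramified prime has infinitely many factors in it. In this paper we overcome the first difficulty for a large class of towers, and both for the Kummer towers. Our main results are as follows.

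\subsection*{Theorem A}
Let $p\ge5$. Let $L/\Q$ be a Galois extension with finitely many ramified primes and $p$-adic analytic Galois group. Suppose that $L$ is a pro-$p$ extension of an abelian number field. Then some abelian variety is stable in $L$.

\subsection*{Theorem B}
Let $p\ge5$, let $a_1,\dots,a_d$ be non-zero integers, and let $L=\Q(\mu_{p^\infty},a_1^{1/p^\infty},\dots,a_d^{1/p^\infty})$. Let $K_0$ be the quadratic subfield of $\Q(\mu_p)$. Then there is an abelian variety $A$, stable in $L$, such that $A(L)/A(K_0)$ is finite.

\subsection*{Theorem C}
Let $L$ be as in Theorem B, and let $n>1$ be prime to $pa_1\cdots a_d$. Then HTP is undecidable over every ring $R$ with $\Z[1/n]\subseteq R\subseteq O_L[1/n]$.

\medskip
Theorem A applies to the field cut out by any finitely ramified $p$-adic representation of $G_\Q$ whose reduction is triangularizable. We prove it for an arbitrary residual image as well, but only under a hypothesis on class groups of number fields (Theorem \ref{thm:general}). We do not settle HTP over $O_L$ or over $L$, and Theorem C does not assert that $\Z$ is Diophantine over $R$.

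The variety $A$ is a dihedral twist of a modular abelian variety congruent to an Eisenstein series. Its Selmer groups in the tower are kernels of skew elements of group rings. The main point is that such an element is computed modulo $p$ by a Massey product, and can therefore be \emph{prescribed at will} by choosing one prime in the level. We prescribe an element that is invertible in almost all Artin representations. Heegner points provide the positive rank.

We borrow several ideas. The lattice is Ribet's \cite{Ri1}. Skew-Hermitian presentations of Selmer groups are due to Mazur and Rubin \cite{MR}. Massey products were used in related settings by Sharifi \cite{Sha} and by Wake and Wang-Erickson \cite{WWE}. In Section \ref{sec:htp} we use an approximation argument of Poonen \cite{Po} and a congruence for units from \cite{MRS2}.

\section{\bf Preliminary Results.}
\begin{notation}
The following conventions are in force throughout.
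\begin{itemize}
\item $p\ge5$ is a prime and $\omega$ is the mod $p$ cyclotomic character. We fix embeddings of $\bar\Q$ in $\mathbb C$ and $\bar\Q_p$, and identify characters of order prime to $p$ with their reductions. The extension of $E$ cut out by a character $\xi$ is $E(\xi)$.
\item A character $\xi:G_E\to\bar\F_p^\times$ is \emph{regular over $E$} if $H^1(E,\xi)$ has no non-zero everywhere unramified class. Equivalently, $\xi$ does not occur in $\mathrm{Cl}(E(\xi))\otimes\bar\F_p$.
\item For a finite group $\Gamma$, let $a\mapsto a^*$ be the linear anti-involution of a group ring of $\Gamma$ that inverts the group elements. We call $a$ \emph{skew} if $a^*=-a$. Let $\langle\ ,\ \rangle$ be the bilinear form for which $\Gamma$ is an orthonormal basis. Every right-invariant bilinear form is $(a,a')\mapsto\langle ba,a'\rangle$ for a unique $b$, and it is antisymmetric exactly when $b$ is skew.
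\end{itemize}
\end{notation}

We use local and global duality and the Euler characteristic formulas \cite{NSW} freely. We also need four known results.

\begin{proposition}\label{prop:wash}
Let $E$ be an abelian number field and $m\ne p$ a prime. All but finitely many characters of the cyclotomic $\Z_m$-extension of $E$ are regular over $E$. (See \cite{Wa}.)
\end{proposition}

\begin{proposition}\label{prop:hida}
Let $k$ be an imaginary quadratic field of discriminant $D_k$ and class number prime to $p$, in which $p$ and an odd prime $r\ne p$ split. Let $\lambda$ be a Dirichlet character of order prime to $p$ and conductor prime to $r$, with $\lambda^2$ ramified at some prime not dividing $pD_k$. Then $\lambda\psi$ is regular over $k$ for all but finitely many characters $\psi$ of the anticyclotomic $\Z_r$-extension of $k$.
\end{proposition}

This combines theorems of Hida, Hsieh, He and Rubin. The deduction is given in the Appendix.

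\begin{proposition}\label{prop:heegner}
Let $f$ be a newform of weight $2$ on $\Gamma_0(N_f)$, with $p\nmid N_f$, and let $A_f$ be its abelian variety. Suppose that all primes dividing $pN_f$ split in the imaginary quadratic field $k$. Let $\psi$ be a ring class character of $k$ of conductor prime to $pN_fD_k$. Then for infinitely many characters $\eta$ of finite order of the anticyclotomic $\Z_p$-extension of $k$, the $(f,(\psi\eta)^{-1})$-eigenspace of $A_f(k(\psi\eta))\otimes\bar\Q_p$ is non-zero. (This is the non-triviality of Heegner points. See \cite{CV}, and \cite{AN} for conductors that are not powers of $p$.)
\end{proposition}

\begin{proposition}\label{prop:int}
Let $L$ be a Galois extension of a number field $Z$ whose degree is divisible by only finitely many primes. Let $\lf$ be a prime of $Z$ with finite ramification index in $L$. There is a Diophantine condition on $x\in L$ which implies that $x$ is integral at all places above $\lf$, and which holds for every $\lf$-integral $x\in Z$, with auxiliary variables in a number field independent of $x$. (See \cite[Theorem 3.7 and Notation 3.9]{Sh1}.)
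\end{proposition}

\section{\bf Cohomology of a Dihedral Twist.}
\begin{notationassumption}\label{not:main}
We keep the following until the end of Section \ref{sec:selmer}.
\begin{itemize}
\item $L/\Q$ is a finitely ramified Galois extension with $p$-adic analytic group $G$.
\item $K\subseteq L$ is a Galois number field containing $\mu_p$, and $\Gal(L/K)$ is pro-$p$.
\item $k\not\subseteq L$ is an imaginary quadratic field in which $p$ splits.
\item $m$ is a prime split in $k$ and unramified in $L$. The Dirichlet character $\theta$ has $m$-power conductor and even order prime to $p$.
\item $\psi\neq1$ is a ring class character of $k$ of odd order prime to $p$ and of conductor prime to $pmD_k$.
\item $\Sigma$ consists of $m$ and the primes ramified in $Lk(\psi)$. The group $G_\Sigma$ is the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$.
\item[(A1)] For each $v\in\Sigma$, some element $\sigma$ of a decomposition group at $v$ fixes $Lk(\psi)$ and has $\theta(\sigma)^2\ne1$.
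\item[(A2)] $\theta\psi$ and $\theta^{-1}\psi$ are regular over $Kk$, and $\theta^2$ is regular over $\Q(\mu_p)$.
\item $\F$ is the finite field generated by the values of $\theta$ and $\psi+\psi^{-1}$. Put $\alpha=\theta$ and $\beta=\omega\theta^{-1}$. Let $\tau$ be the dihedral representation $\mathrm{Ind}_k^\Q\psi$, realized over $\F$, with a non-degenerate invariant symmetric form.
\item $\Gamma=\Gal(K_\Gamma/\Q)$ denotes a finite quotient of $G$ with $K\subseteq K_\Gamma$. Put $P_\Gamma=\tau\otimes\F[\Gamma]$. This module has a left action of $G_\Sigma$, a right action of $\Gamma$, and a symmetric form invariant under both. Put $\calU_\Gamma=H^1(G_\Sigma,\beta\otimes P_\Gamma)$.
\end{itemize}
\end{notationassumption}

The fields $L$, $k(\psi)$ and $\Q(\theta)$ are linearly disjoint. Indeed, every Galois subfield of $k(\psi)$ other than $\Q$ contains $k$, and $m$ is totally ramified in $\Q(\theta)$ and unramified in $Lk(\psi)$.

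\begin{lemma}\label{le:vanish}
Let $S$ be a finite $\F[\Gamma]$-module, and let $M$ be $\alpha\otimes\tau\otimes S$ or $\beta\otimes\tau\otimes S$.
\begin{enumerate}
\item For $v\in\Sigma$ we have $H^i(\Q_v,M)=0$ unless $v=p$ and $i=1$. The same holds for $\alpha\beta^{-1}$ and $\beta^2$.
\item $H^1(G_\Sigma,M)$ injects into $H^1(\Q_p,M)$. The same holds for $\alpha\beta^{-1}$.
\item $H^0(G_\Sigma,M)=H^2(G_\Sigma,M)=H^2(G_\Sigma,\beta^2)=0$, and $\dim H^1(G_\Sigma,M)=\dim S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $\sigma$ of (A1) acts by a scalar different from $1$ on each of these modules and on its Cartier dual. So the local $H^0$ and $H^2$ vanish, and the local Euler characteristic formula gives (1).

Since the local $H^0$ vanish, it is enough to prove (2) for simple $S$. The normal pro-$p$ subgroup $\Gal(L/K)$ acts trivially on a simple module, which therefore embeds in $\F[\Gal(K/\Q)]$. The embedding is injective on $H^1$, so we may take $S=\F[\Gal(K/\Q)]$. By Shapiro's lemma and (1), a class trivial at $p$ gives an everywhere unramified class in $H^1(Kk,\theta^{\pm1}\psi)$. It vanishes by (A2). For $\alpha\beta^{-1}$, restrict to $\Q(\mu_p)$ and use (A2) again.

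The Cartier dual of $\alpha$ is $\beta$, and that of $\beta^2$ is $\alpha\beta^{-1}$. Hence the global $H^2$ vanish by (1), (2) and Poitou--Tate duality. Complex conjugation has trace zero on $\tau$, so the global Euler characteristic formula gives the dimension.
\end{proof}

\begin{lemma}\label{le:free}
The right $\F[\Gamma]$-module $\calU_\Gamma$ is free of rank one. Let $u$ be a cocycle representing a generator, and let $G'\subset G_\Sigma$ be the subgroup fixing $K_\Gamma k(\psi)\Q(\theta)$. Then $u(G')=\beta\otimes P_\Gamma$.
\end{lemma}
\begin{proof}
By Lemma \ref{le:vanish} the functor $S\mapsto H^1(G_\Sigma,\beta\otimes\tau\otimes S)$ is exact. So it is the functor $\calU_\Gamma\otimes_{\F[\Gamma]}S$, and $\calU_\Gamma$ is projective. As $\dim(\calU_\Gamma\otimes_{\F[\Gamma]} S)=\dim S$ for every simple $S$, the module $\calU_\Gamma$ is free of rank one.

The set $u(G')$ is an additive subgroup stable under $G_\Sigma$. By linear disjointness, the image of $G_\Sigma$ generates the ring $M_2(\F)\otimes\F[\Gamma]$. Suppose that $u(G')$ is a proper submodule. Then there is a surjection $\F[\Gamma]\to S\ne0$ such that the image of $u$ in $H^1(G_\Sigma,\beta\otimes\tau\otimes S)$ vanishes on $G'$. Restriction to $G'$ is injective, because a central element of $G_\Sigma/G'$ acts by $-1$. So this image is zero. But it equals $u\otimes s$, where $s\neq0$ is the image of $1$, and this is a contradiction.
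\end{proof}

\section{\bf Eisenstein Congruences with a Prescribed Massey Product.}
In this section and the next we fix $\Gamma$ and an arbitrary skew element $\Phi\in\F[\Gamma]$.

\begin{lemma}\label{le:N}
There are a cocycle $u$ representing a generator of $\calU_\Gamma$, cochains $\varepsilon_{a,a'}\in C^1(G_\Sigma,\beta^2)$ depending bilinearly on $a,a'\in\F[\Gamma]$, and a prime $N\notin\Sigma$ with a decomposition group $D_N$, such that the following hold.
\begin{enumerate}
\item $d\varepsilon_{a,a'}=-ua\cup ua'$.
\item $N$ splits completely in $K_\Gamma k(\psi)$, and $\theta(N)=-1$.
\item $u$ vanishes on $D_N$, and $\varepsilon_{a,a'}|_{D_N}$ is the unramified homomorphism sending Frobenius to $\langle\Phi a,a'\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\sigma_0\in G_\Sigma$ fixing $K_\Gamma k(\psi)$, with $\theta(\sigma_0)=-1$, and topologically generating a pro-$2$ group. It acts by $-1$ on $\beta\otimes P_\Gamma$. So, after changing $u$ by a coboundary, we have $u(\sigma_0)=0$. Since $H^2(G_\Sigma,\beta^2)=0$, we can solve (1) for $a,a'\in\Gamma$ and extend bilinearly. With $\varepsilon=\varepsilon_{a,a'}$, equation (1) reads
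\begin{equation}\label{eq:eps}
\varepsilon(\sigma\sigma')=\varepsilon(\sigma)+\sigma\varepsilon(\sigma')+\langle u(\sigma)a,\sigma u(\sigma')a'\rangle .
\end{equation}
Thus $\varepsilon$ is a homomorphism on the pro-$2$ group generated by $\sigma_0$, and so $\varepsilon(\sigma_0)=0$.

Take vectors $e,e'\in\tau$ pairing to $1$. By Lemma \ref{le:free} there are $\sigma,\sigma'\in G'$ with $u(\sigma)=e\otimes\Phi/2$ and $u(\sigma')=e'\otimes1$. Define $z$ by $\sigma\sigma'=z\sigma'\sigma$. Then $u(z)=0$, and \eqref{eq:eps} gives
\[
\varepsilon(z)=\varepsilon(\sigma\sigma')-\varepsilon(\sigma'\sigma)=\tfrac12\langle\Phi a,a'\rangle-\tfrac12\langle a,\Phi a'\rangle=\langle\Phi a,a'\rangle .
\]
Hence $u(z\sigma_0)=0$ and $\varepsilon(z\sigma_0)=\langle\Phi a,a'\rangle$. All the modules and cochains involved factor through one finite quotient of $G_\Sigma$. By the Chebotarev density theorem we can choose $N$ and $D_N$ with Frobenius equal to $z\sigma_0$ in this quotient. Then (2) is clear, and (3) follows from \eqref{eq:eps}.
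\end{proof}

Put $\Sigma'=\Sigma\cup\{N\}$, and note that $N\equiv1\bmod p$. Let $\Gamma'$ be any finite quotient of $G$ mapping onto $\Gamma$. All eigenvalues of Frobenius at $N$ on $\alpha\otimes P_{\Gamma'}$ and $\beta\otimes P_{\Gamma'}$ equal $-1$, so these modules have no cohomology over $\Q_N$. Replacing $\Sigma$ by $\Sigma'$ therefore does not change their global cohomology.

\begin{lemma}\label{le:form}
There is a newform $f$ of weight $2$, trivial character and level $m^iN$, for some $i$, with the following property. Let $\calO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with uniformizer $\pi$ and residue field $\F'\supseteq\F$. Then the $p$-adic representation of $f$ has an $\calO$-lattice $T_f$ such that:
\begin{enumerate}
\item $W=T_f/\pi T_f$ is an extension $0\to\alpha\to W\to\beta\to0$ whose class $\kappa$ is ramified at $N$ and trivial at $p$;
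\item over $\Q_p$ there is an exact sequence $0\to T_f^+\to T_f\to T_f^-\to0$, where $T_f^+$ lifts $\beta$ and $T_f^-$ is an unramified lift of $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the Eisenstein series of weight $2$ and trivial character whose $j$-th coefficient is $\sum_{t\mid j}\theta(j/t)\theta^{-1}(t)t$. Its level is a power of $m$, and its constant terms are $p$-integral. At each cusp the constant term of $E(Nz)$ is that of $E(z)$ multiplied by $\theta(N)^{\pm1}$ or by $\theta(N)^{\pm1}N^{-2}$ (see \cite{BM}). These factors are congruent to $-1$. So $E(z)+E(Nz)$ reduces to a non-zero cusp form, which lifts to characteristic zero since $p\ge5$. The Deligne--Serre lemma gives a newform $f$ of trivial character, with level dividing $N$ times a power of $m$, and with residual semisimplification $\alpha\oplus\beta$.

By \cite[Proposition 2.1]{Ri1} some lattice has a non-split reduction with submodule $\alpha$. In weight $2$ and level prime to $p$, a non-ordinary form has irreducible residual representation at $p$ \cite{Ed}. So $f$ is ordinary, and (2) follows because $\beta$ is ramified at $p$. The line $T_f^+/\pi T_f^+$ splits $W$ at $p$. As $\kappa\ne0$, Lemma \ref{le:vanish}(2) shows that $\kappa$ is ramified at $N$. In particular $N$ divides the level.
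\end{proof}

From now on scalars are extended from $\F$ to $\F'$. The splitting $W=\alpha\oplus\beta$ over $\Q_p$ is unique.

\begin{proposition}\label{prop:massey}
There is a non-zero $c\in\F'$ with the following property. Suppose that $\tilde x\in H^1(G_{\Sigma'},W\otimes P_\Gamma)$ maps to $ua\in\calU_\Gamma$, and let $y_p\in H^1(\Q_p,\alpha\otimes P_\Gamma)$ be the $\alpha$-component of its restriction to $\Q_p$. Then
\[
\inv_p(y_p\cup ua')=c\,\langle\Phi a,a'\rangle\qquad\text{for all }a'\in\F'[\Gamma].
\]
\end{proposition}
\begin{proof}
Write $x=ua$, $x'=ua'$ and $\varepsilon=\varepsilon_{a,a'}$, and regard $\kappa$ as a cocycle with values in $\alpha\beta^{-1}$. The class $\tilde x$ is represented by a pair $(y,x)$, where $y$ is a cochain with values in $\alpha\otimes P_\Gamma$ and $dy=-\kappa\cup x$. By Lemma \ref{le:N}(1),
\[
\mu=y\cup x'+\kappa\cup\varepsilon
\]
is a $2$-cocycle of $G_{\Sigma'}$ with values in $\alpha\beta=\F'(1)$. Its local invariants sum to zero.

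At $v\in\Sigma$ we have $\kappa=db$ for some $0$-cochain $b$. Then $y_v=y+b\cup x$ is a cocycle, and $\mu-d(b\cup\varepsilon)=y_v\cup x'$. For $v\ne p$ the class of $y_v$ is zero by Lemma \ref{le:vanish}(1). For $v=p$ it is the class in the statement.

On $D_N$ we have $x'=0$, so $\mu=\kappa\cup\varepsilon$. This is the cup product of a fixed ramified homomorphism with an unramified one. Its invariant is a fixed non-zero multiple of the value of $\varepsilon$ on Frobenius, and that value is $\langle\Phi a,a'\rangle$.
\end{proof}

\section{\bf Selmer Groups in the Tower.}\label{sec:selmer}
\begin{definition}
An \emph{$\calO$-lift} of $\Phi$ is a skew element $\Phi'\in\calO[\Gamma']$ whose image in $\F'[\Gamma]$ is $\Phi$, where $\Gamma'$ is a finite quotient of $G$ mapping onto $\Gamma$. An irreducible $\bar\Q_p$-representation $\rho$ of $\Gamma'$ is a \emph{zero} of $\Phi'$ if $\det\rho(\Phi')=0$.
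\end{definition}

Both $m$ and $N$ split in $k$, so we can fix $\eta$ as in Proposition \ref{prop:heegner}. Take $\calO$ large enough to contain the values of $\psi\eta$. For $\Gamma'$ as above put
\[
T=T_f\otimes\mathrm{Ind}_k^\Q(\psi\eta)\otimes\calO[\Gamma'],
\]
and define $T^\pm$ in the same way from $T_f^\pm$. Then $T/\pi T=W\otimes P_{\Gamma'}$. Put
\[
\calG=H^1(G_{\Sigma'},T),\quad \calH=H^1(\Q_p,T),\quad \calH^\pm=H^1(\Q_p,T^\pm),\quad \mathrm{Sel}(\Gamma')=\ker(\calG\to\calH^-).
\]

\begin{proposition}\label{prop:selmer}
There is an $\calO$-lift $\Phi'\in\calO[\Gamma']$ of $\Phi$ such that $\mathrm{Sel}(\Gamma')$ embeds in the right module $\{a\in\calO[\Gamma']:\Phi'a=0\}$.
\end{proposition}
\begin{proof}
By Lemma \ref{le:vanish}, the reductions of the coefficient modules have no $H^0$ and no $H^2$. So $\calG,\calH,\calH^\pm$ are free over $\calO$, and their formation commutes with reduction modulo $\pi$. The reductions are projective over $\F'[\Gamma']$, as in Lemma \ref{le:free}. Hence the four modules are projective over $\calO[\Gamma']$. The sequence $0\to\calH^+\to\calH\to\calH^-\to0$ is exact.

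The determinant on $T_f$ and the symmetric forms on the other two factors give a perfect alternating pairing $T\times T\to\calO(1)$. The resulting Tate pairing $(\ ,\ )$ on $\calH$ is perfect, symmetric and $\Gamma'$-invariant, and $\calH^+$ is its own annihilator. Modulo $\pi$, the splitting of $W$ gives a section of $\calH\to\calH^-$ with isotropic image. Lift it to an equivariant section $s$, and define $t:\calH^-\to\calH^+$ by $(th,sh')=(sh,sh')$ for all $h'$. Then $t\equiv0\bmod\pi$, and the section $s-t/2$ has isotropic image. We use this section to write $\calH=\calH^+\oplus\calH^-$.

For $x\in\calG$ let $x^\pm$ be the components of its restriction at $p$, and put $B(x,x')=(x^-,x'^+)$. There is no local cohomology at the other primes of $\Sigma'$. So global reciprocity gives
\[
B(x,x')+B(x',x)=0 .
\]
Clearly $\mathrm{Sel}(\Gamma')$ lies in the radical of $B$.

The module $\calG/\pi\calG$ is an extension of $\calU_{\Gamma'}$ by $\calU^\alpha=H^1(G_\Sigma,\alpha\otimes P_{\Gamma'})$. The module $\calU^\alpha$ is projective, hence injective, over $\F'[\Gamma']$. It embeds in $\calH^-/\pi\calH^-$ by Lemma \ref{le:vanish}(2). Choose a retraction of this embedding, and lift it to a map from $\calH^-$ to a projective $\calO[\Gamma']$-module with reduction $\calU^\alpha$. Its composite with $\calG\to\calH^-$ is surjective. The kernel $\calG_0$ of the composite is a projective summand of $\calG$. It contains $\mathrm{Sel}(\Gamma')$, and its reduction maps isomorphically onto $\calU_{\Gamma'}$.

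The projection $\mathrm{pr}:\calU_{\Gamma'}\to\calU_\Gamma$ identifies $\calU_\Gamma$ with the coinvariants under the $p$-group $\ker(\Gamma'\to\Gamma)$. So any preimage $u'$ of $u$ generates $\calU_{\Gamma'}$. Lift $u'$ to a basis $\tilde u$ of $\calG_0$. Then $B(\tilde ua,\tilde ua')=\langle\Phi'a,a'\rangle$ for a skew $\Phi'\in\calO[\Gamma']$, and $\mathrm{Sel}(\Gamma')$ lies in $\{\tilde ua:\Phi'a=0\}$.

It remains to compute the image $\bar\Phi'$ of $\Phi'$ in $\F'[\Gamma]$. Let $\nu$ be the sum of the elements of $\ker(\Gamma'\to\Gamma)$. Multiplication by $\nu$ is $\iota\circ\mathrm{pr}$, where $\iota:P_\Gamma\to P_{\Gamma'}$ is adjoint to $\mathrm{pr}$. In particular $u'\nu=\iota(u)$. Let $y_p$ be the reduction of $(\tilde ua)^-$. Modulo $\pi$, and up to a fixed non-zero factor,
\[
\langle\bar\Phi'a,a'\rangle=B(\tilde ua,\tilde u\nu a')=\inv_p\bigl(y_p\cup\iota(ua')\bigr)=\inv_p\bigl(\mathrm{pr}(y_p)\cup ua'\bigr).
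\]
By Proposition \ref{prop:massey}, $\bar\Phi'$ is a non-zero scalar multiple of $\Phi$. We finish by multiplying $\Phi'$ by a unit of $\calO$.
\end{proof}

\begin{theorem}\label{thm:realize}
There is an abelian variety $A$ over $\Q$, with $A(\Q)$ infinite, which has the following property. If an open normal subgroup $G_2\subseteq G$ acts trivially in every zero of every $\calO$-lift of $\Phi$, then $A(L)/A(L^{G_2})$ is finite.
\end{theorem}
\begin{proof}
Let $C=\Gal(k(\psi\eta)/k)$, and let $E_f$ be the Hecke field of $f$. The algebra $E_f[C]$ acts up to isogeny on $\Res_{k(\psi\eta)/k}A_f$. The pair $(f,(\psi\eta)^{-1})$ determines a simple factor $E'$ of this algebra and an embedding $E'\to\bar\Q_p$. Let $A'$ be the corresponding abelian subvariety, and put $A=\Res_{k/\Q}A'$.

The field $k(\psi\eta)$ is dihedral of twice odd degree and $k\not\subseteq L$, so it is linearly disjoint from $L$. Hence, for a number field $Z\subseteq L$, the space $(A(Z)\otimes\Q)\otimes_{E'}\bar\Q_p$ is the $(f,(\psi\eta)^{-1})$-eigenspace of $A_f(Zk(\psi\eta))\otimes\bar\Q_p$. In particular $A(\Q)$ is infinite, by the choice of $\eta$.

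For $Z=K_{\Gamma'}$, the Kummer map and Shapiro's lemma embed this eigenspace in $\calG\otimes\bar\Q_p$, compatibly with $\Gamma'$. Its image lies in $\mathrm{Sel}(\Gamma')\otimes\bar\Q_p$. Indeed, at a place above $p$ a Kummer class maps to an unramified class with values in $T_f^-\otimes\Q$. Such a class is zero, because the Frobenius eigenvalue is not a root of unity. By Proposition \ref{prop:selmer}, $G_2$ acts trivially on the eigenspace for every $\Gamma'$. So it acts trivially on $A(L)\otimes\Q$.

Next, $A(L)$ has finite torsion. The form $f$ is Steinberg at $N$, so it has no complex multiplication. All its $\lambda$-adic representations are irreducible and ramified at $N$, and so are almost all of their reductions (see \cite{Ri2} for the irreducibility). The field $Lk(\psi\eta)$ is Galois over $\Q$ and unramified at $N$. So none of these representations has a non-zero vector fixed by its absolute Galois group, and $A_f$ has finite torsion over it.

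Let $t$ be the order of the torsion of $A(L)$. For $Q\in A(L)$ and $\sigma\in G_2$ the point $\sigma Q-Q$ is torsion. Thus $tA(L)\subseteq A(L^{G_2})$, and the Mordell--Weil theorem completes the proof.
\end{proof}

\section{\bf Skew Elements with Few Zeros.}
We now choose $\Phi$. In this section an irreducible representation $\rho$ with finite image acts on a space $V$ over a sufficiently large finite extension of the fraction field of $\calO$. That extension has ring of integers $R$ and maximal ideal $\mm$.

\begin{lemma}\label{le:lie}
Let $G$ be a compact $p$-adic analytic group and $G_0$ an open subgroup. There are a finite quotient $\Gamma=G/G_1$ with $G_1\subseteq G_0$, and a skew $\Phi\in\F_p[\Gamma]$, with the following property. For every $\calO$, some open normal subgroup of $G$ acts trivially in all zeros of all $\calO$-lifts of $\Phi$.
\end{lemma}
\begin{proof}
We may assume that $G$ is infinite. Let $U\subseteq G_0$ be an open normal uniform subgroup of $G$, with a minimal set of generators $g_1,\dots,g_d$. Put $b_i=g_i-1$. Choose a form $h\in\Z[X_1,\dots,X_d]$ of odd degree $e$ with no non-trivial zero in $\F_p^d$. For example, restrict the norm form of $\F_{p^e}$ to a subspace, where $e\ge d$ is odd. Let $\lambda=h(b_1,\dots,b_d)$, written in ordered monomials. Take $G_1=U^{p^j}$ with $p^j>e$, and let $\Phi$ be the image of $\lambda-\lambda^*$.

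Let $\rho(U)$ have exponent $p^n$, and put $\varpi=\zeta_{p^n}-1$. We show that $\rho$ is not a zero of a lift $\Phi'$ if $n$ is so large that $|\pi|<|\varpi|^e$. This will prove the lemma.

Let $J$ be the maximal ideal of $\Z_p[[U]]$. Every element of $J^i$ is a convergent sum of terms $c\,b_1^{i_1}\cdots b_d^{i_d}$ with $c\in\Z_p$ and $\ord_pc+i_1+\dots+i_d\ge i$ \cite[Chapter 7]{DDMS}. Each $\rho(b_i)/\varpi$ is semisimple with integral eigenvalues, so its powers are bounded. Hence the sets $\varpi^{-i}\rho(J^i)$ are bounded uniformly in $i$. Since $U$ is normal, the $R$-algebra $\calB$ generated by $\rho(G)$ and all $(\rho(g)-1)/\varpi$, $g\in U$, is bounded. Fix a $\calB$-stable lattice $V_0\subset V$, and let $X_i$ be the operator induced by $\rho(b_i)/\varpi$ on $V_0/\mm V_0$.

For $g\in U$ the binomial theorem gives
\[
\rho(g^p)-1\in\mm\varpi^2\calB,\qquad \rho(g^{p^j})-1\in\mm\varpi^e\calB .
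\]
Commutators in $U$ are $p$-th powers, so the first inclusion shows that the $X_i$ commute. The operator $\rho(b_i^*)/\varpi$ reduces to $-X_i$. The second inclusion, together with $\pi\in\mm\varpi^e$, now shows that $\rho(\Phi')/\varpi^e$ lies in $\calB$ and reduces to $2h(X_1,\dots,X_d)$.

The eigenvalues of $X_i$ lie in $\F_p$, because $(\zeta_{p^n}^a-1)/\varpi\equiv a\bmod\mm$. So it is enough to show that $(0,\dots,0)$ is not a joint eigenvalue. Let $\epsilon_i$ be the projector of $V$ onto the invariants of $g_i^{p^{n-1}}$. It is the spectral projector of $\rho(b_i)/\varpi$ for the eigenvalues in $\mm$. Hence it is a polynomial over $R$ in this operator, and it reduces to the projector onto the generalized kernel of $X_i$. The elements $\rho(g_i^{p^{n-1}})$ generate the non-trivial abelian normal subgroup $\rho(U^{p^{n-1}})$ of $\rho(G)$. This subgroup has no non-zero fixed vector, since $\rho$ is irreducible. Therefore $\epsilon_1\cdots\epsilon_d=0$, and the $X_i$ have no common kernel.
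\end{proof}

For the Galois groups of Kummer towers we can determine all the zeros. Here it matters that the lifts are skew.

\begin{lemma}\label{le:kummer}
Let $G=H\rtimes\Z_p^\times$, where $\Z_p^\times$ acts by scalars on $H\cong\Z_p^d$. Let $\Gamma=(H/H^p)\rtimes(\Z/p^2)^\times$, and assume $[\F:\F_p]\ge d$. Then there is a skew $\Phi\in\F[\Gamma]$ whose lifts have no zeros other than the trivial and the quadratic character of $\Z_p^\times$.
\end{lemma}
\begin{proof}
Let $\gamma=1+p\in\Z_p^\times$ and $s=(p-1)/2$. For $a\in\Z/(p-1)$ let $e_a$ be the idempotent of the character $\delta\mapsto\delta^a$ of $\mu_{p-1}\subset\Z_p^\times$. Let $[a]\in\{0,\dots,p-2\}$ represent $a$. Choose a basis $g_1,\dots,g_d$ of $H$ and $\lambda_1,\dots,\lambda_d\in\F$ linearly independent over $\F_p$. Put $\lambda=\sum\lambda_ig_i$ and
\[
\Phi=\sum_{0<a<s}(e_a-e_{-a})+(\gamma-\gamma^{-1})(e_0+e_s)+e_0\lambda e_s-e_s\lambda^*e_0 .
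\]
Let $\tilde\Phi\in\calO[G]$ be given by the same formula, with the $\lambda_i$ lifted to $\calO$.

Let $\Phi'$ be a lift of $\Phi$. Sending $H$ to $1$ and $\delta\in\mu_{p-1}$ to $\delta^a$ maps $\Phi'$ to $\phi_a(\gamma-1)$, for a polynomial $\phi_a$ over $\calO$. If $a\ne0,s$, then $\phi_a(0)$ is a unit. If $a=0$ or $s$, then $\phi_a(0)=0$ because $\Phi'$ is skew, and $\phi_a'(0)$ is a unit. This settles the representations trivial on $H$.

Now let $\rho(H)$ have exponent $p^j>p^0$. We omit $\rho$ from the notation. Put $\varpi=\zeta_{p^j}-1$ and $x=|\varpi|$, so that $|p|\le x^{p-1}$. The element $\gamma^{p^{j-1}}$ acts centrally, hence by a scalar. We distinguish two cases.
\begin{enumerate}
\item[(i)] The scalar is not $1$. Let $t$ be an eigenvalue of $\gamma-1$. All its eigenvalues have absolute value $|t|$, and $x\le|t|<1$.
\item[(ii)] The scalar is $1$. Put $t=\varpi^{p-1}$.
\end{enumerate}
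In both cases $Y=(\gamma-1)/t$ is integral over $R$, and $|t|\ge x^{p-1}$.

Let $\calB_0$ be the commutative finite $R$-algebra generated by the operators $(g-1)/\varpi$, $g\in H$. We have $g^p-1\in\varpi^p\calB_0$, so conjugation by $\gamma$ is trivial on $\calB_0/\varpi^{p-1}\calB_0$. It follows that $Yb-bY\in\calB_0\gamma\subseteq\calB_0+\calB_0Y$ for $b\in\calB_0$. Hence $\calB_0$, $Y$ and $\mu_{p-1}$ generate a finite $R$-algebra. We give $V$ the norm defined by a lattice stable under this algebra. Then $G$ acts by isometries, $\|g-1\|\le x$ for $g\in H$, and $\|\gamma-1\|\le|t|$.

For $g\in H$ we have $e_age_b=g^{([a-b])}e_b$, where
\[
g^{(i)}=\frac1{p-1}\sum_{\delta\in\mu_{p-1}}\delta^{-i}g^\delta=\sum_{l\ge0}c_{il}(g-1)^l,\qquad c_{il}\in\Z_p .
\]
For $i,l\le p-2$, the number $c_{il}$ is the coefficient of $X^i$ in $\binom Xl$. Therefore
\begin{equation}\label{eq:parts}
g^{(0)}=1+O(x^{p-1}),\qquad g^{(i)}=\frac{(g-1)^i}{i!}+O(x^{i+1})\quad(1\le i\le p-2),
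\end{equation}
where $O(r)$ denotes an operator of norm at most $r$. In particular $e_a\Phi'e_a=\phi_a(\gamma-1)e_a+O(x^{p-1})$.

The difference $\Phi'-\tilde\Phi$ lies in the two-sided ideal generated by $\pi$, by $\gamma^p-1$, and by the $g^p-1$ with $g\in H$. The last elements have norm at most $x^p$. Modulo them $\gamma^p-1$ is central, and it has norm less than $1$. So \eqref{eq:parts} gives
\begin{equation}\label{eq:off}
\|e_a(\Phi'-\tilde\Phi)e_b\|<x^{[a-b]}\qquad(a\ne b).
\end{equation}

On $\bigoplus_{a\ne0,s}e_aV$, the block of $\Phi'$ is a diagonal isometry plus an off-diagonal operator of norm less than $1$. Invert it by the geometric series, and form the Schur complement $(S_{ab})_{a,b\in\{0,s\}}$. Each correction term is a product along a path from $b$ to $a$ through indices other than $0$ and $s$. The off-diagonal blocks of $\tilde\Phi$ along such a path vanish. The exponents in \eqref{eq:off} add up to a positive integer congruent to $a-b$ modulo $p-1$. Consequently
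\[
S_{aa}=\phi_a(\gamma-1)e_a+O(x^{p-1}),\qquad \|S_{0s}-e_0\lambda e_s\|<x^s,\qquad \|S_{s0}+e_s\lambda^*e_0\|<x^s .
\]

In case (i), $Y$ has unit determinant. So each $S_{aa}$ is $t$ times an isometry, while the other two blocks have norm at most $x^s<|t|$. Thus $(S_{ab})$ is invertible.

In case (ii), the diagonal blocks have norm at most $x^{p-1}<x^s$. Every character of $H$ occurring in $V$ has order exactly $p^j$. By \eqref{eq:parts}, each eigenvalue of $\varpi^{-s}\sum\lambda_ig_i^{(s)}$ reduces to $\frac1{s!}\sum\lambda_iz_i^s$ for some non-zero $(z_i)\in\F_p^d$. This is not zero, by the choice of the $\lambda_i$. So $S_{0s}$ is $\varpi^s$ times an isometry from $e_sV$ onto $e_0V$. The same argument applies to $S_{s0}$, and $(S_{ab})$ is again invertible.
\end{proof}

\section{\bf Diophantine Stability in $p$-adic Analytic Extensions.}
\begin{theorem}\label{thm:general}
Under Notation and Assumptions \ref{not:main}, some abelian variety is stable in $L$.
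\end{theorem}
\begin{proof}
Choose $\Gamma$ and $\Phi$ by Lemma \ref{le:lie}, with $G_0=\Gal(L/K)$. Then apply Theorem \ref{thm:realize}.
\end{proof}

\begin{proposition}\label{prop:satisfy}
Let $L$ be as in Theorem A, with $\mu_p\subset L$. Then $K,k,m,\theta,\psi$ can be chosen to satisfy Notation and Assumptions \ref{not:main}, with $[\F:\F_p]$ as large as we please.
\end{proposition}
\begin{proof}
We can take $K\supseteq\Q(\mu_p)$ abelian of degree prime to $p$. Choose an odd prime $q\not\equiv1\bmod p$ unramified in $L$. By \cite{Wi} there is an imaginary quadratic field $k$ of class number prime to $p$ in which $p$ splits and $q$ ramifies. Then $k\not\subseteq L$. Choose distinct odd primes $m,r$ that split in $k$, are unramified in $L$, and do not divide $[K:\Q]$. We shall take $\psi$ to be a character of the anticyclotomic $\Z_r$-extension of $k$. Thus $\Sigma$ lies in a finite set known in advance, and $m$ does not divide the degree of $Lk(\psi)$.

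Let $\theta$ be the product of the quadratic character modulo $m$ and a character $\theta_0$ of the cyclotomic $\Z_m$-extension of $\Q$. No prime splits completely in that extension. So if $\theta_0$ has large order, it is non-trivial on a pro-$m$ Sylow subgroup of each decomposition group in question. This gives (A1). For large order the field $\F$ is large as well, and $\theta^2$ is regular over $\Q(\mu_p)$ by Proposition \ref{prop:wash}.

Fix such a $\theta$. Apply Proposition \ref{prop:hida} to the finitely many characters $\lambda=\theta^{\pm1}\chi$, where $\chi$ is a character of $\Gal(K/\Q)$. We obtain $\psi\ne1$ for which all the $\theta^{\pm1}\chi\psi$ are regular over $k$. As $[Kk:k]$ is prime to $p$, the characters $\theta^{\pm1}\psi$ are regular over $Kk$. This gives (A2).
\end{proof}

\begin{proof}[Proof of Theorems A and B]
For Theorem A, adjoin $\mu_p$ to $L$ and combine Proposition \ref{prop:satisfy} with Theorem \ref{thm:general}.

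In Theorem B, the group $H=\Gal(L/\Q(\mu_{p^\infty}))$ embeds in $\Z_p(1)^d$. Since $H^2(\Z_p^\times,H)=0$, we have $G=H\rtimes\Z_p^\times$. Apply Proposition \ref{prop:satisfy} with $K=\Q(\mu_p)$, choose $\Phi$ by Lemma \ref{le:kummer}, and use Theorem \ref{thm:realize} with $G_2=\Gal(L/K_0)$.
\end{proof}

\section{\bf Undecidability in Kummer Towers.}\label{sec:htp}
We cannot bound the archimedean size of a variable ranging over $O_L$. Instead we represent integers by \emph{norms of ideals}. We bound these norms by the order of another variable at an inverted prime, and then compute with them modulo a high power of that prime.

\begin{notationassumption}
In this section we use the following.
\begin{itemize}
\item $L$, $K_0$ and $A$ are as in Theorem B, $n$ is as in Theorem C, and $\ell$ is a prime factor of $n$. Orders at places above $\ell$ are normalized by $\ord\ell=1$.
\item If $K_0$ is imaginary, let $\delta=1$, $\lf=\ell$ and $\mathbb T=\mathbb G_m$.
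\item If $K_0$ is real, choose an imaginary quadratic field $\Q(\delta)$, with $\delta^2\in\Z$, in which $\ell$ splits as $\lf\bar\lf$. Let $\mathbb T$ be the group of elements $X+\delta Y$ with $X^2-\delta^2Y^2=1$.
\item $L'=L(\sqrt p,\delta)$, and $e<\infty$ is the exponent of $\ell$ in $[L':\Q]$. Put $B=6p\ell(p-1)|\delta^2|$. Every prime dividing $[L':\Q]$ divides $B$.
\end{itemize}
\end{notationassumption}

In both cases $\mathbb T(\Z[1/\ell])$ has an element of positive order at $\lf$. Also, an element of $\mathbb T(O_{K_0}[1/\ell])$ which is a unit at all places above $\lf$ is a root of unity. The field $K_0(\sqrt p)$ has unit rank one.

We write elements of $L'$ in coordinates over $L$, and elements of $L$ as fractions. Inequations are Diophantine by \cite[Proposition 2.3]{Sh1}. Proposition \ref{prop:int} lets us require integrality at $\lf$ or at any factor of $n$. So all the conditions below can be imposed by polynomial equations over $O_L[1/n]$. Whenever we say that a condition \emph{can be satisfied}, the auxiliary variables lie in a number field fixed in advance.

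For a non-zero $z\in O_{L'}$, the formula $y\equiv c\bmod z$ means that $(y-c)(1+zu)=zu'$ and $1+zu\ne0$ for some $u,u'\in O_{L'}$. It implies $\ord_w(y-c)\ge\ord_wz$ at all places $w$ dividing $z$. In a number field the converse holds.

\begin{lemma}\label{le:C}
There is a set $\calC\subseteq K_0$, Diophantine over $L$, such that for all integers $x$ and $M\neq0$ the conditions $c\in\calC$ and $c\equiv x\bmod M$ can be satisfied with $c\in\Q$.
\end{lemma}
\begin{proof}
We follow \cite{Po}. Choose $t\ge1$ with $tA(L)\subseteq A(K_0)$, and a point $P\in tA(\Q)$ of infinite order. Let $z_1,\dots,z_g$ be local parameters at $0$, regular on an affine neighborhood defined over $\Q$. Let $Q,Q'$ range over the points of $tA(L)$ in this neighborhood, and let $\calC_0$ be the set of values $z_i(Q)$. Let $\calC$ consist of the ratios $\sum t_iz_i(Q')/\sum t_iz_i(Q)$ with $t_i\in\calC_0$.

For each prime $q$, the vector $(z_i(j!P)/j!)_i$ tends $q$-adically to the logarithm of $P$, which is not zero. In particular $\calC_0$ contains infinitely many rational numbers. Choose rational $t_i\in\calC_0$ so that the corresponding linear form does not vanish on these limits for $q\mid M$. The ratio for $Q=j!P$ and $Q'=xj!P$ then tends to $x$ at every $q\mid M$.
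\end{proof}

For a non-zero $x\in O_L$, let $\mathrm{Id}(x)$ say that there are $c,c'\in\calC$ and $u,u'\in O_L$ with
\[
c\equiv c'\equiv0\bmod x,\qquad cu,\ c'u'\in O_L,\qquad x=cu+c'u'.
\]

\begin{lemma}\label{le:id}
$\mathrm{Id}(x)$ implies that $xO_L=\mathfrak a_xO_L$ for an ideal $\mathfrak a_x$ of $O_{K_0}$. It can be satisfied for every non-zero $x\in\Z$.
\end{lemma}
\begin{proof}
The conditions say that $x$ generates the greatest common divisor of the numerator ideals of $c$ and $c'$. For $x\in\Z$, choose $c\ne0$ close to $x$ at the factors of $x$. Then choose $c'$ close to $x$ at all factors of the numerator of $c$.
\end{proof}

For $x,t\in O_L$ with $t\ne0$, let $\mathrm{Rat}(x,t)$ say that there are integral units $u\ne1$ and $u'$ of $L(\sqrt p)$, and elements $c\in\calC+\calC\sqrt p$ and $c'\in\calC$, with
\[
\ell^{e+2}t\mid u-1,\qquad x\equiv c'\bmod(u-1),\qquad u\equiv c,\quad u'-1\equiv x(u-1)\bmod(u-1)^2 .
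\]

\begin{lemma}\label{le:rat}
$\mathrm{Rat}(x,t)$ implies that there is $x_0\in\Q$ with $\ord_w(x-x_0)\ge\ord_wt$ for all $w\mid\ell$. It can be satisfied for all $x,t\in\Z$ with $t\ne0$.
\end{lemma}
\begin{proof}
Let $\mathbf N$ be the norm to $K_0(\sqrt p)$ from an extension of degree $D$ inside $L(\sqrt p)$ containing $x,u,u'$. Fix a prime of $K_0(\sqrt p)$ above $\ell$. At all places $w$ above it, $j=\ord_w(u-1)=\ord_w(c-1)$ has the same value, and $j\ge e+2+\ord_wt$. At this prime
\[
\log\mathbf Nu\equiv D(c-1),\qquad\log\mathbf Nu'\equiv Dc'(c-1)\pmod{\ell^{2j-1}} .
\]
Since $\ord_\ell D\le e$, the first logarithm is non-zero, and $x_0=\log\mathbf Nu'/\log\mathbf Nu$ is congruent to $x$ modulo $\ell^{j-e-1}$. The unit rank of $K_0(\sqrt p)$ is one. So $x_0$ is a rational number that does not depend on the chosen prime.

For the converse take a suitable power $u$ of a unit of infinite order in $\Z[\sqrt p]$, put $u'=u^x$, and use Lemma \ref{le:C}.
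\end{proof}

We call a non-zero $t\in\ell O_L$ a \emph{gauge} if $\mathrm{Rat}(t,\ell t)$ holds. By Lemma \ref{le:rat}, a gauge has the same order at all places above $\ell$. This order is a positive integer, which we denote by $\nu(t)$. Every positive power of $\ell$ is a gauge.

Let $t$ be a gauge, and let $x\in1+BO_L$ satisfy $\mathrm{Id}(x)$. Let $\mathrm{Bd}(x,t)$ say that there are a gauge $t_0$, elements $y_0,y\in\mathbb T(O_L[1/\ell])$, an element $c\in\calC+\calC\delta$, and a non-zero $z\in O_{L'}$, such that:
\begin{itemize}
\item $y_0/t_0$ and $y/t$ are units at all places above $\lf$;
\item in $O_{L'}[1/\ell]$, the element $x$ divides $y_0-1$, and $x(y_0-1)$ divides both $y-1$ and $z$;
\item $y_0\equiv c\bmod z$.
\end{itemize}

\begin{lemma}\label{le:bd}
$\mathrm{Bd}(x,t)$ implies $\mathbf N_{K_0/\Q}\mathfrak a_x\le\nu(t)^2$. For $x\in1+B\Z$, the condition $\mathrm{Bd}(x,\ell^\nu)$ can be satisfied for all sufficiently divisible $\nu>0$.
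\end{lemma}
\begin{proof}
Let $\mathbf N$ be the norm to $K_0(\delta)$ from $Z(\delta)$, where $Z\subset L$ is a sufficiently large number field. Let $\qq$ be a prime of $K_0(\delta)$ dividing $\mathfrak a_x$ to order $i>0$. It is prime to $B$. So it is odd, unramified over $\Q$, and prime to $[Z:K_0]$. At all places above $\qq$, the order of $y_0-1$ is $j=\ord_\qq(c-1)>0$, and $y_0\equiv c\bmod\qq^{i+j}$. Therefore
\[
\ord_\qq\log\mathbf Ny_0=j,\qquad\ord_\qq\log\mathbf Ny\ge i+j .
\]
The element $(\mathbf Ny_0)^{\nu(t)}(\mathbf Ny)^{-\nu(t_0)}$ is a unit at all places above $\lf$, so it is a root of unity. Hence $\nu(t)\log\mathbf Ny_0=\nu(t_0)\log\mathbf Ny$, and $\qq^i$ divides $\nu(t)$. Thus $\mathfrak a_x$ divides the positive integer $\nu(t)$, which gives the bound.

For the converse, choose $y_0\in\mathbb T(\Z[1/\ell])$ of positive order at $\lf$ and congruent to $1$ modulo $x$. Take $y=y_0^{h}$ for any positive multiple $h$ of $x$. Take $t_0$ to be the appropriate power of $\ell$, and $z$ a suitable integer prime to $\ell$. Lemma \ref{le:C} provides $c$.
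\end{proof}

\begin{theorem}\label{thm:htp}
From a polynomial $f$ over $\Z$ one can compute a finite system of polynomial equations over $\Z$ with the following properties. If $f$ has an integer zero, the system has a solution in $\Z[1/n]$. If the system has a solution in $O_L[1/n]$, then $f$ has an integer zero.
\end{theorem}
\begin{proof}
Put $h=(\ell-1)\ell^e$. The $(2h-1)$-st finite difference of $(1+BU)^{2h}$ has degree one in $U$. So there is an affine form $\Lambda$ over $\Q$ with
\[
\Lambda\Bigl(\bigl((1+B(U+j))^{2h}\bigr)_{0\le j<2h}\Bigr)=U .
\]
Let $b\ge1$ be a common denominator of its coefficients, and put $f_1=f(U)^2+\sum(U_i^b-V_i)^2$. If $f$ has an integer zero, so does $f_1$. Conversely, in a zero of $f_1$ with coordinates in $b^{-1}\Z$ the $U_i$ are integers, because $2^b>b$. Replace each variable of $f_1$ by a copy of $\Lambda$ in new variables, and clear denominators. We obtain a polynomial $g(X_1,\dots,X_r)$ over $\Z$. If $g$ has an integer zero, then so does $f$. If $f$ has one, then $g$ has a zero of the form $(x_i^{2h})$ with $x_i\in1+B\Z$.

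Compute $\nu_0$ such that $|g(X)|<\ell^\nu$ whenever $\nu\ge\nu_0$ and all $|X_i|\le\nu^{2h}$. Consider the following conditions on $t,x_1,\dots,x_r$:
\begin{gather*}
t\text{ is a gauge},\qquad\ell^{\nu_0}\mid t\text{ in }O_L,\qquad g(x_1^{2h},\dots,x_r^{2h})=0,\\
x_i\in1+BO_L,\qquad\mathrm{Id}(x_i),\qquad\mathrm{Rat}(x_i,t),\qquad\mathrm{Bd}(x_i,t)\qquad(1\le i\le r).
\end{gather*}
If $f$ has an integer zero, Lemmas \ref{le:id}--\ref{le:bd} show that these conditions can be satisfied, with $t$ a suitable power of $\ell$.

Conversely, suppose that they hold. Put $\nu=\nu(t)\ge\nu_0$ and $n_i=\mathbf N_{K_0/\Q}\mathfrak a_{x_i}$. Then $n_i\le\nu^2$ by Lemma \ref{le:bd}. By Lemma \ref{le:rat}, $x_i$ is congruent modulo $\ell^\nu$, at all places above $\ell$, to a rational number $z_i$ prime to $\ell$. Take the norm to $\Q$ from $K_0(x_i)$, of degree $2D$ say. We obtain $\pm n_i^D\equiv z_i^{2D}\bmod\ell^\nu$. So the order of $n_i/z_i^2$ in $(\Z/\ell^\nu)^\times$ divides $2D$, and therefore divides $h$. Thus $n_i^h\equiv x_i^{2h}\bmod\ell^\nu$ at these places. The integer $g(n_1^h,\dots,n_r^h)$ is consequently divisible by $\ell^\nu$. Its absolute value is less than $\ell^\nu$, so it is zero, and $f$ has an integer zero.

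Finally, let $Z\subset L$ be a fixed number field containing the coefficients of our equations and the solutions constructed from integer zeros of $f$. Expand the coefficients and the variables formally in an integral basis of $Z$, and equate coordinates. A solution in $O_Z[1/n]$ gives a solution of the expanded system in $\Z[1/n]$. A solution of the expanded system in $O_L[1/n]$ gives a solution of the original one in that ring.
\end{proof}

Theorem C follows from Theorem \ref{thm:htp} and the undecidability of HTP over $\Z$. The real radical towers are a special case.

\begin{corollary}
Let $p\ge5$, let $a$ be a non-zero integer, and let $n>1$ be prime to $pa$. Then HTP is undecidable over the integral closure of $\Z[1/n]$ in $\bigcup_j\Q(a^{1/p^j})$.
\end{corollary}

\section{Appendix}
We deduce Proposition \ref{prop:hida} from two results. Let $k$, $p$ and $r$ be as in that proposition. Let $\mathfrak p$ be the prime of $k$ determined by our embedding, and let $k_\infty$ be the $\Z_p^2$-extension of $k$.

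\begin{enumerate}
\item[(I)] Let $\xi$ be a character of $G_k$ of finite order prime to $p$. Let $X$ be the Galois group of the maximal abelian $p$-extension of $k_\infty(\xi)$ unramified outside $\mathfrak p$. Then $X^\xi$ is a torsion Iwasawa module without non-zero pseudo-null submodules. Its characteristic ideal is generated by the $\xi$-branch of Katz's measure. (See \cite[Theorem 4.1 and \S5]{Ru} and \cite[Chapter III]{dS}.)
\item[(II)] Let $\phi$ be a Hecke character of $k$ of infinity type $(i+j,-j)$, with $i>0$ and $j\ge0$, and of conductor prime to $pr$. Suppose that $\phi$ is not residually self-dual, and that $\phi_v$ is residually non-trivial at each non-split $v$ dividing its conductor. Then the algebraic part of $L(0,\phi\psi)$ is a $p$-adic unit for all but finitely many characters $\psi$ of the anticyclotomic $\Z_r$-extension. (This is \cite[Theorem B]{Hs}, which extends \cite{Hi}. A gap in the underlying density argument was repaired in \cite{He}.)
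\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:hida}]
The statement is unchanged on inverting $\lambda$ and $\psi$, so the normalization of the reciprocity map plays no role. Write $\lambda=\lambda_0\omega^{-j}$, with $\lambda_0$ unramified at $p$ and $j>0$. Choose an everywhere unramified Hecke character $\phi_0$ of type $(t,0)$, with $t>2j+1$, whose $p$-adic avatar is residually trivial. A suitable power of any unramified character of type $(t_0,0)$, $t_0>0$, will do. Let $\phi$ be the product of $\phi_0$, of $\lambda_0$ composed with the norm, and of the power of the norm character of type $(-j,-j)$.

The avatar of $\phi$ is $\lambda$ times a character of $\Gal(k_\infty/k)$, since $p$ does not divide the class number. The ramification of $\phi$ has order prime to $p$, so the local hypothesis in (II) holds. The hypothesis on $\lambda^2$ excludes residual self-duality. Thus (II) applies to $\phi$.

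By Katz's interpolation formula, the value of the measure at $\phi\psi$ is the algebraic part of $L(0,\phi\psi)$, up to a unit and two Euler factors at $p$. Both Euler factors are congruent to $1$, because $j>0$ and $t-j>1$. Hence the $\lambda\psi$-branch is a unit for almost all $\psi$, and then $X^{\lambda\psi}=0$ by (I). Since $\lambda\psi$ is non-trivial, restriction embeds the everywhere unramified classes in $H^1(k,\lambda\psi)$ into $\mathrm{Hom}(X^{\lambda\psi},\bar\F_p)$. They therefore vanish.
\end{proof}

\end{document}
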